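\documentclass[12pt,technote,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Bent partitions of large depth and non-weakly regular bent partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V_{n}^{(p)}$ be a vector space of dimension $n$ over the prime field $\mathbb{F}_{p}$. The depth $K$ of a bent partition of $V_{n}^{(p)}$ is now known to be a power of $p$. The partitions themselves have been classified only at the maximal depth $K=p^{n/2}$, and only under a regularity or symmetry assumption. In this paper, with no such assumption, we classify the bent partitions with $K\geq 5$ and $K^{3}>2p^{n}$: each of them is obtained from a spread by merging subspaces and translating. For odd $p$, this covers every depth $K\geq 5$ above $p^{n/3}$. The proof rests on a formula for the character sums of an arbitrary bent partition of depth at least $4$. We also show that weak regularity is not automatic. For every odd $p$, every $m$ and every even $n\geq 4m$, we construct a bent partition of depth $p^{m}$ that generates only non-weakly regular bent functions.
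\end{abstract}

\begin{IEEEkeywords}
Bent partitions; depth of bent partitions; spreads; non-weakly regular bent functions; partial difference sets
\end{IEEEkeywords}

\section{Introduction}
Let $p$ be a prime and let $V_{n}^{(p)}$ be a vector space of dimension $n$ over $\mathbb{F}_{p}$. A partition of $V_{n}^{(p)}$ into $K$ sets is a bent partition of depth $K$ if every even distribution of the sets among the elements of $\mathbb{F}_{p}$ defines a bent function. The notion is due to Anbar and Meidl \cite{AM}, and its model is the spread construction of Dillon \cite{Dillon}. The following questions were raised in \cite{AM,AKM,WWF}:
\begin{itemize}
  \item Must the depth be a power of $p$?
  \item Must a bent partition of depth $p^{n/2}$ come from a spread?
  \item Can a bent partition generate non-weakly regular bent functions, or bent functions of different regularity types?
\end{itemize}
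The last question concerns $K>3$, because the preimage sets of any ternary bent function onto $\mathbb{F}_{3}$ form a bent partition.

Wang, Wei and Fu \cite[Theorem 3]{WWF} answered the first question positively for the class $\mathcal{WBP}$, in which all generated functions are weakly regular with the same sign. Wu \cite{Wu} removed this assumption, and obtained $K\mid p^{n/2}$ for even $n$. For odd $n$, only $p=K=3$ is possible (see \cite{AAKM1,Wu}). On the second question, Wang, Wei, Fu, Li and Li gave a positive answer, apart from small exceptions, first for odd $p$ and partitions into symmetric sets \cite{WWFLL1}, and then, up to translation, for weakly regular bent partitions \cite{WWFLL2}. They also characterized weakly regular bent partitions by the duals of the generated functions \cite[Theorem 1]{WWFLL2}. As to the third question, it is recorded in \cite{WWFLL2} that the known bent partitions are all weakly regular.

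In this paper, we pass from the value of the depth to the structure of the partition, and we assume neither regularity nor symmetry. We first determine the form of the character sums of every bent partition of depth $K\geq 4$ (Theorem \ref{T1}). It follows that regularity types never mix. Our main result (Theorem \ref{T2}) states that every bent partition with $K\geq 5$ and $K^{3}>2p^{n}$ is obtained from a spread by merging subspaces and translating. For $K=p^{m}\geq 5$, the condition reads
\begin{equation*}
n<3m \ \text{ if } p \text{ is odd}, \qquad n<3m-1 \ \text{ if } p=2,
\end{equation*}
whereas the spread theorems of \cite{WWFLL1,WWFLL2} concern $n=2m$. Finally, we construct bent partitions that generate only non-weakly regular functions, for all odd $p$ and all even $n\geq 4m$ (Theorem \ref{T4}). Hence the assumptions of \cite{WWF,WWFLL2} do exclude bent partitions, and the classification fails for $n\geq 4m$. We do not settle the dimensions between these two ranges.

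Section II fixes notation and recalls basic facts. Section III treats the character sums, and Section IV contains the classification. The construction is in Section V, and Section VI lists the remaining problems.

\section{Preliminaries}
We use the following notation.
\begin{itemize}
  \item $\zeta=e^{2\pi\sqrt{-1}/p}$, and $Tr_{1}^{k}$ is the trace from $\mathbb{F}_{p^{k}}$ to $\mathbb{F}_{p}$.
  \item $V=V_{n}^{(p)}$, with a non-degenerate symmetric bilinear form $\langle\,,\rangle$. On $\mathbb{F}_{p^{k}}$ we take $\langle a,x\rangle=Tr_{1}^{k}(ax)$, and on a direct product we take the sum of the forms of the factors.
  \item $A^{*}=A\setminus\{0\}$ for $A\subseteq V$.
  \item $\delta_{A}$ is the indicator function of a set $A$, and $\delta_{a}=\delta_{\{a\}}$.
  \item $D_{F,i}$ is the preimage of $i$ under a function $F$.
  \item For $u:V\rightarrow\mathbb{C}$, $\widehat{u}(a)=\sum_{x\in V}u(x)\zeta^{-\langle a,x\rangle}$. Thus $u(x)=p^{-n}\sum_{a}\widehat{u}(a)\zeta^{\langle a,x\rangle}$, and $\sum_{a}|\widehat{u}(a)|^{2}=p^{n}\sum_{x}|u(x)|^{2}$ (Parseval's identity).
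\end{itemize}

\subsection{(Vectorial) bent functions}
The \emph{Walsh transform} of $f:V\rightarrow\mathbb{F}_{p}$ is $W_{f}=\widehat{\zeta^{f}}$, and $f$ is \emph{bent} if $|W_{f}|=p^{n/2}$ everywhere. If $f$ is bent and $n$ is even, then by \cite{KSW},
\begin{equation}\label{walsh}
W_{f}(a)=\varepsilon_{f}(a)p^{n/2}\zeta^{f^{*}(a)},\qquad \varepsilon_{f}(a)\in\{\pm1\},\ f^{*}(a)\in\mathbb{F}_{p},
\end{equation}
where we take $\varepsilon_{f}=1$ if $p=2$. The function $f^{*}$ is the \emph{dual} of $f$. We call $f$ \emph{regular} if $\varepsilon_{f}=1$, \emph{weakly regular} if $\varepsilon_{f}$ is constant, and \emph{non-weakly regular} otherwise. A function $F:V\rightarrow V_{m}^{(p)}$ is \emph{vectorial bent} if $F_{c}(x)=\langle c,F(x)\rangle$ is bent for every $c\neq0$.

\subsection{Bent partitions}
Throughout, $I$ is a set of size $K$ with $p\mid K$, and $\Gamma=\{A_{i},i\in I\}$ is a partition of $V$ into nonempty sets. Let $F:V\rightarrow I$ be the function with $D_{F,i}=A_{i}$. A function $B:I\rightarrow\mathbb{F}_{p}$ is \emph{balanced} if it takes each value $K/p$ times. For such $B$,
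\begin{equation}\label{sum}
W_{B(F)}(a)=\sum_{i\in I}\widehat{\delta_{A_{i}}}(a)\zeta^{B(i)},\qquad \sum_{i\in I}\zeta^{B(i)}=0.
\end{equation}
We call $\Gamma$ a \emph{bent partition of depth $K$} if $B(F)$ is bent for every balanced $B$. These functions are said to be \emph{generated} by $\Gamma$. The class $\mathcal{WBP}$ consists of the bent partitions for which $\varepsilon_{f}(a)$ depends neither on $a$ nor on the generated function $f$.

When $n$ is even, we always write
\begin{equation*}
q=p^{n/2},\qquad r=q/K.
\end{equation*}
A \emph{partial spread} of $V$ is a set of subspaces of size $q$, any two of which meet in $\{0\}$. It is a \emph{spread} if it has $q+1$ members. We say that $\Gamma$ is of \emph{spread type} if $n$ is even, $r$ is an integer, and there are $x_{0}\in V$, $i_{0}\in I$ and a partition $\{\mathcal{S}_{i},i\in I\}$ of a spread, with $|\mathcal{S}_{i}|=r+\delta_{i_{0}}(i)$, such that
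\begin{equation}\label{spread}
A_{i_{0}}=x_{0}+\bigcup_{U\in\mathcal{S}_{i_{0}}}U,\qquad A_{i}=x_{0}+\bigcup_{U\in\mathcal{S}_{i}}U^{*}\quad(i\neq i_{0}).
\end{equation}
The next fact is well known \cite{Dillon,AM}. We include the computation for later use.

\begin{proposition}\label{P1}
A partition of spread type is a bent partition. There is a function $G:V\rightarrow I$ such that $W_{B(F)}(a)=q\zeta^{B(G(a))-\langle a,x_{0}\rangle}$ for all balanced $B$.
\end{proposition}

\begin{proof}
The indicator function of $A_{i}-x_{0}$ is $\sum_{U\in\mathcal{S}_{i}}\delta_{U}-r\delta_{0}$, and $\widehat{\delta_{U}}=q\delta_{U^{\perp}}$. The subspaces $U^{\perp}$ form a spread. Put $G(0)=i_{0}$, and put $G(a)=i$ if $0\neq a\in U^{\perp}$ with $U\in\mathcal{S}_{i}$. Then
\begin{equation}\label{spreadchar}
\widehat{\delta_{A_{i}}}(a)=\zeta^{-\langle a,x_{0}\rangle}\big(qr\delta_{0}(a)+q\delta_{G(a)}(i)-r\big),
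\end{equation}
and Eq. \eqref{sum} gives the result.
\end{proof}

A \emph{normal bent partition} of depth $K$ \cite{AM} is a partition $\{U,A_{i},i\in I\}$ of $V$, with $U$ an affine subspace of dimension $n/2$, such that merging $U$ into any one of the $A_{i}$ gives a bent partition.

\subsection{Partial difference sets}
Let $n$ be even and let $t$ be a positive integer. A set $D\subseteq V^{*}$ with $D=-D$ and $|D|=t(q-1)$ is a \emph{partial difference set of Latin square type with parameter $t$} if, for $x\neq0$,
\begin{equation*}
|D\cap(D+x)|=\begin{cases}\lambda:=q+t^{2}-3t, & \text{if } x\in D,\\ \mu:=t^{2}-t, & \text{if } x\notin D.\end{cases}
\end{equation*}
In the \emph{Cayley graph} of $D$, two elements of $V$ are adjacent if their difference lies in $D$. Two distinct vertices have $\lambda$ common neighbours if they are adjacent, and $\mu$ otherwise.

\section{The character sums of bent partitions}
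In this section, we characterize all bent partitions of depth $K\geq4$. We begin with a statement on complex numbers. It uses only absolute values, which is why no regularity is needed later.

\begin{proposition}\label{P2}
Let $K\geq4$, and let $z_{i},i\in I$, be complex numbers, which are real if $p=2$. Suppose that $S_{B}=\sum_{i\in I}z_{i}\zeta^{B(i)}$ has the same nonzero absolute value for all balanced $B$. Then there are $g\in I$ and $c,w\in\mathbb{C}$ with $w\neq 0$ such that $z_{i}=c+w\delta_{g}(i)$ for all $i\in I$. In particular, $S_{B}=w\zeta^{B(g)}$.
\end{proposition}

\begin{proof}
Let $i,j,k,l\in I$ be distinct, and put $Z=(z_{i}-z_{j})\overline{(z_{k}-z_{l})}$. We show that $Z=0$. Suppose that $B$ is balanced and
\begin{equation}\label{pattern}
(B(i),B(j),B(k),B(l))=(t,t+1,0,1)
\end{equation}
for some $t\in\mathbb{F}_{p}$. Exchanging the values of $B$ at $i$ and $j$ adds $\alpha=(z_{i}-z_{j})\zeta^{t}(\zeta-1)$ to $S_{B}$. Exchanging those at $k$ and $l$ adds $\beta=(z_{k}-z_{l})(\zeta-1)$. Both exchanges keep $B$ balanced, so
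\begin{equation*}
0=|S_{B}+\alpha+\beta|^{2}-|S_{B}+\alpha|^{2}-|S_{B}+\beta|^{2}+|S_{B}|^{2}=2\,\mathrm{Re}(\alpha\overline{\beta})=2|\zeta-1|^{2}\,\mathrm{Re}(Z\zeta^{t}).
\end{equation*}
If $K\geq2p$, a balanced $B$ with Eq. \eqref{pattern} exists for $t=0$ and for $t=1$, since no value is prescribed more than twice. Otherwise $K=p\geq5$, and such a $B$ exists for $t=2$ and for $t=3$, since the four prescribed values are distinct. So $\mathrm{Re}(Z\zeta^{t})=0$ for two consecutive values of $t$. For odd $p$ this gives $Z=0$ because $\zeta$ is not real. For $p=2$ it gives $Z=0$ because $Z$ is real.

As $S_{B}\neq0$, there are $i,j$ with $z_{i}\neq z_{j}$. By the above, all $z_{k}$ with $k\neq i,j$ have the same value $c$. Take two such indices $k,l$. Then $(z_{i}-z_{k})\overline{(z_{j}-z_{l})}=0$, so exactly one of $z_{i},z_{j}$ equals $c$.
\end{proof}

\begin{theorem}\label{T1}
Let $K\geq4$. Then $\Gamma$ is a bent partition if and only if $n$ is even and there are functions $G:V\rightarrow I$ and $\omega:V\rightarrow\{\pm\zeta^{j}:j\in\mathbb{F}_{p}\}$ such that
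\begin{equation}\label{char}
\widehat{\delta_{A_{i}}}(a)=\frac{p^{n}}{K}\delta_{0}(a)+p^{n/2}\omega(a)\Big(\delta_{G(a)}(i)-\frac{1}{K}\Big),\qquad a\in V,\ i\in I.
\end{equation}
In this case $K\mid p^{n/2}$, and for every balanced $B$,
\begin{equation}\label{dual}
W_{B(F)}(a)=p^{n/2}\omega(a)\zeta^{B(G(a))}.
\end{equation}
For each $a$, the validity of Eq. \eqref{dual} for all balanced $B$ determines $G(a)$ and $\omega(a)$.
\end{theorem}

\begin{proof}
$\Leftarrow$: Eqs. \eqref{sum} and \eqref{char} give Eq. \eqref{dual}, so $\Gamma$ is a bent partition.

$\Rightarrow$: By Eq. \eqref{sum} and Proposition \ref{P2}, we can write $\widehat{\delta_{A_{i}}}(a)=c(a)+w(a)\delta_{G(a)}(i)$, and $W_{B(F)}(a)=w(a)\zeta^{B(G(a))}$. The number $w(0)$ is a difference of two cardinalities and has absolute value $p^{n/2}$. Hence $n$ is even. By Eq. \eqref{walsh}, $\omega(a)=p^{-n/2}w(a)$ has the form $\pm\zeta^{j}$. Summation over $i$ gives $Kc(a)+w(a)=p^{n}\delta_{0}(a)$, and Eq. \eqref{char} follows.

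For $a\neq0$ and $i\neq G(a)$, the rational number $p^{n/2}/K=-\overline{\omega(a)}\,\widehat{\delta_{A_{i}}}(a)$ is an algebraic integer, so $K\mid p^{n/2}$. The last assertion holds because, for $g\neq g'$, the difference $B(g)-B(g')$ is not the same for all balanced $B$.
\end{proof}

\begin{corollary}\label{C1}
Let $K\geq4$ and let $n$ be even.

$\mathrm{(i)}$ All functions $f$ generated by a bent partition have the same sign function $\varepsilon_{f}$. So either the partition belongs to $\mathcal{WBP}$, or all of them are non-weakly regular.

$\mathrm{(ii)}$ Let $I=V_{m}^{(p)}$. Then $\Gamma$ is a bent partition if and only if $F$ is vectorial bent, the function $\varepsilon_{F_{c}}$ is the same for all $c\neq0$, and there are $G:V\rightarrow V_{m}^{(p)}$ and $h:V\rightarrow\mathbb{F}_{p}$ with $(F_{c})^{*}=G_{c}+h$ for all $c\neq0$.
\end{corollary}

\begin{proof}
For a bent partition, write $\omega(a)=\varepsilon(a)\zeta^{h(a)}$ with $\varepsilon(a)=\pm1$, taking $\varepsilon=1$ if $p=2$. By Eq. \eqref{dual}, $\varepsilon_{B(F)}=\varepsilon$ and $(B(F))^{*}=B(G)+h$. This proves (i) and the necessity in (ii). For the sufficiency, insert the values of $W_{F_{c}}$ into $\widehat{\delta_{A_{i}}}(a)=p^{-m}\sum_{c\in V_{m}^{(p)}}\zeta^{-\langle c,i\rangle}W_{F_{c}}(a)$ to obtain Eq. \eqref{char}.
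\end{proof}

\begin{remark}
The conclusions that $n$ is even and $K\mid p^{n/2}$ are known \cite{AM,AAKM1,Wu}. Eq. \eqref{char} was known for $p=2$ \cite[Proposition 2]{WFWY} and for weakly regular bent partitions \cite[Theorem 2]{WWF}, \cite[Theorem 1]{WWFLL2}. Partitions into symmetric sets were characterized for odd $p$ in \cite{WWFLL1}. What is new in Theorem \ref{T1} is that Eq. \eqref{char} holds with no assumption.
\end{remark}

\section{Bent partitions of large depth}
In this section, we classify the bent partitions for which $r=q/K$ is small compared with $K$. We first show that $\omega$ is then a character of $V$, so that a translation makes all the sets symmetric.

\begin{proposition}\label{P3}
Let $n$ be even, and let $\Gamma$ be a bent partition with $K\geq 4$ and $K>r^{2}+r+2$. Then there are $i_{0}\in I$ and $x_{0}\in A_{i_{0}}$ such that, for every $i\in I$, the set $(A_{i}-x_{0})^{*}$ is a partial difference set of Latin square type with parameter $r+\delta_{i_{0}}(i)$.
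\end{proposition}

\begin{proof}
Let $G$ and $\omega$ be as in Theorem \ref{T1}, and recall that $r$ is an integer. Put $i_{0}=G(0)$ and $\eta=\omega(0)$. Eq. \eqref{char} at $a=0$ shows that $\eta=\pm1$ and
\begin{equation}\label{size}
|A_{i}|=qr-\eta r+\eta q\delta_{i_{0}}(i).
\end{equation}
Define $u_{i}=\delta_{A_{i}}-\frac{1}{K}$ and $v_{i}=\delta_{D_{G,i}}-\frac{1}{K}$. Then Eq. \eqref{char} becomes
\begin{equation}\label{uv}
\widehat{u_{i}}=q\,\omega\,v_{i}.
\end{equation}
Since the sets $D_{G,i}$ are disjoint and cover $V$, we have $\sum_{i}v_{i}=0$, $\sum_{i}v_{i}^{2}=1-\frac{1}{K}$ and
\begin{equation}\label{product}
v_{i}v_{j}=\delta_{i}(j)\Big(v_{i}+\frac{1}{K}\Big)-\frac{v_{i}+v_{j}}{K}-\frac{1}{K^{2}}.
\end{equation}
Complex conjugation of Eq. \eqref{char} gives $G(-a)=G(a)$. So $v_{i}$ and $\widehat{v_{i}}$ are real and even. Put
\begin{equation*}
s_{i}=\frac{\widehat{v_{i}}+\eta r}{K}.
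\end{equation*}

\emph{Step 1: $\eta=1$, and each $s_{i}$ takes only the values $0$ and $r$.}

By $\sum_{i}v_{i}=0$ and Parseval's identity,
\begin{equation}\label{moments}
\sum_{i\in I}s_{i}(x)=\eta r,\qquad \sum_{x\in V}\sum_{i\in I}s_{i}(x)^{2}=\frac{q^{4}(1-\frac{1}{K})+q^{2}Kr^{2}}{K^{2}}=q^{2}r^{2}.
\end{equation}
Parseval's identity and Eq. \eqref{uv} also give $\sum_{x}u_{i}(x)^{2}=\sum_{a}v_{i}(a)^{2}$, that is, $(1-\frac{2}{K})|A_{i}|=(1-\frac{2}{K})|D_{G,i}|$. Hence $\widehat{v_{i}}(0)=|A_{i}|-qr$, and by Eq. \eqref{size},
\begin{equation}\label{szero}
s_{i}(0)=\eta r\delta_{i_{0}}(i).
\end{equation}

Now let $x\neq0$. By Eqs. \eqref{uv} and \eqref{product},
\begin{equation*}
\sum_{y\in V}u_{i}(y)u_{j}(y-x)=\sum_{a\in V}v_{i}(a)v_{j}(a)\zeta^{\langle a,x\rangle}=\delta_{i}(j)\widehat{v_{i}}(x)-\frac{\widehat{v_{i}}(x)+\widehat{v_{j}}(x)}{K}.
\end{equation*}
The left side equals $|A_{i}\cap(A_{j}+x)|-\frac{|A_{i}|+|A_{j}|}{K}+r^{2}$. With Eq. \eqref{size}, we obtain
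\begin{align}
|A_{i}\cap(A_{j}+x)|&=r^{2}+\eta r\big(\delta_{i_{0}}(i)+\delta_{i_{0}}(j)\big)-s_{i}(x)-s_{j}(x)\quad(i\neq j),\label{cij}\\
|A_{i}\cap(A_{i}+x)|&=r^{2}+\eta r\big(2\delta_{i_{0}}(i)-1\big)+(K-2)s_{i}(x).\label{cii}
\end{align}

We claim that $s_{i}(x)$ is an integer. Eq. \eqref{cij}, applied to the three pairs among three distinct indices, gives $2s_{i}(x)\in\mathbb{Z}$. It remains to find an odd multiple of $s_{i}(x)$ in $\mathbb{Z}$.
\begin{itemize}
  \item If $p$ is odd, then $K-2$ is odd, and $(K-2)s_{i}(x)\in\mathbb{Z}$ by Eq. \eqref{cii}.
  \item If $p=2$, then $y\mapsto y+x$ is an involution of $A_{i}\cap(A_{i}+x)$ without fixed points. So the left side of Eq. \eqref{cii} is even, as is $r^{2}\pm r$. Hence $(\frac{K}{2}-1)s_{i}(x)\in\mathbb{Z}$, and $\frac{K}{2}-1$ is odd because $4\mid K$.
\end{itemize}
This proves the claim. By Eq. \eqref{cii}, $(K-2)s_{i}(x)\geq-(r^{2}+r)>-(K-2)$. Therefore $s_{i}(x)\geq0$ for all $x\neq0$. Now Eq. \eqref{moments} gives $\eta=1$, and Eq. \eqref{szero} gives $s_{i}(0)\geq0$. Again by Eq. \eqref{moments},
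\begin{equation*}
\sum_{x\in V}\sum_{i\neq j}s_{i}(x)s_{j}(x)=q^{2}r^{2}-q^{2}r^{2}=0.
\end{equation*}
All terms are nonnegative. So for each $x$, exactly one $s_{i}(x)$ is nonzero, and it equals $r$.

Thus $s_{i}=r\delta_{E_{i}}$, where the sets $E_{i}$ partition $V$, $E_{i}=-E_{i}$ and $0\in E_{i_{0}}$. Put $u_{i}'=\delta_{E_{i}}-\frac{1}{K}$. Then $\widehat{v_{i}}=qu_{i}'$, and by inversion,
\begin{equation}\label{uprime}
\widehat{u_{i}'}=qv_{i}.
\end{equation}
Comparing Eqs. \eqref{uv} and \eqref{uprime} at $0$, we get $|E_{i}|=|A_{i}|$.

\emph{Step 2: there is $x_{0}\in V$ with $A_{i}=x_{0}+E_{i}$ for all $i$.}

Define $e(x)=K^{-2}\sum_{a}\omega(a)\zeta^{\langle a,x\rangle}$. Then $\widehat{e}=r^{2}\omega$, so
\begin{equation}\label{e}
\sum_{x\in V}e(x)=r^{2},\qquad\sum_{x\in V}|e(x)|^{2}=r^{4}.
\end{equation}
Let $x\in V$ be arbitrary. By Eqs. \eqref{uv}, \eqref{uprime} and \eqref{product},
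\begin{equation*}
\begin{split}
\sum_{y\in V}u_{i}(y)u_{j}'(x-y)&=\sum_{a\in V}\omega(a)v_{i}(a)v_{j}(a)\zeta^{\langle a,x\rangle}\\
&=\delta_{i}(j)\big(qu_{i}(x)+Ke(x)\big)-r\big(u_{i}(x)+u_{j}(x)\big)-e(x).
\end{split}
\end{equation*}
Take $i,j$ in $I\setminus\{i_{0},F(x)\}$, a set with at least two elements. Then $u_{i}(x)=u_{j}(x)=-\frac{1}{K}$, and by Eq. \eqref{size} the left side equals $|A_{i}\cap(x-E_{j})|-r^{2}+\frac{2r}{K}$. Hence
\begin{equation*}
|A_{i}\cap(x-E_{j})|=r^{2}-e(x)+\delta_{i}(j)\big(Ke(x)-r\big).
\end{equation*}
The case $i\neq j$ shows that $e(x)$ is an integer. The case $i=j$ shows that $(K-1)e(x)\geq-(r^{2}-r)>-(K-1)$. So $e(x)\geq0$. By Eq. \eqref{e}, $(\sum_{x}e(x))^{2}=\sum_{x}e(x)^{2}$, which forces $e=r^{2}\delta_{x_{0}}$ for some $x_{0}$. Therefore $\omega(a)=\zeta^{-\langle a,x_{0}\rangle}$, and Eqs. \eqref{uv} and \eqref{uprime} give $A_{i}=x_{0}+E_{i}$.

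\emph{Step 3: the parameters.}

By Eq. \eqref{size}, $|E_{i}^{*}|=(r+\delta_{i_{0}}(i))(q-1)$. By Step 2 and Eq. \eqref{cii}, for $x\neq0$,
\begin{equation*}
|E_{i}\cap(E_{i}+x)|=r^{2}-r+2r\delta_{i_{0}}(i)+(q-2r)\delta_{E_{i}}(x).
\end{equation*}
For $i\neq i_{0}$, these are the values $\lambda$ and $\mu$ for $t=r$. For $i=i_{0}$, removing $0$ from $E_{i_{0}}$ lowers the count by $2\delta_{E_{i_{0}}}(x)$. This leaves $q+r^{2}-r-2$ and $r^{2}+r$, which are the values $\lambda$ and $\mu$ for $t=r+1$.
\end{proof}

Next we recover the subspaces as large cliques of the Cayley graph. Recovering the lines of a net as cliques is the method of Bruck \cite{Bruck} and Bose \cite{Bose}, and a cubic bound for general graphs with these parameters is due to Metsch \cite{Metsch}. Counting non-adjacent pairs among the common neighbours of an edge is also a known device (see \cite{BW}). We give a full proof, since we need the constant below, and we need the cliques to be subspaces.

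\begin{proposition}\label{P4}
Let $D\subseteq V^{*}$ be a partial difference set of Latin square type with parameter $t=\rho+1$, where $\rho\geq0$. If $q\geq2\rho^{3}+2\rho^{2}+\rho$, then $D\cup\{0\}$ is the union of a partial spread with $t$ members.
\end{proposition}

\begin{proof}
If $\rho=0$, then $\mu=0$. So $D\cup\{0\}$ is closed under subtraction, and it is a subspace of size $q$. Let $\rho\geq1$. We work in the Cayley graph of $D$, and put $\Lambda=\lambda-\mu+2=q-2\rho>0$. A vertex outside a maximal clique $C$ is non-adjacent to some vertex of $C$, and hence has at most $\mu$ neighbours in $C$. Call a maximal clique \emph{large} if it has more than $\frac{\lambda+\mu+2}{2}=\frac{q}{2}+\rho^{2}$ vertices.

We first show that every edge $\{x,y\}$ lies in a large clique. Let $N$ be the set of the $\lambda$ common neighbours of $x$ and $y$. Let $M$ be the set of neighbours of $x$ outside $N\cup\{y\}$, so that $|M|=t(q-1)-\lambda-1=\rho(q-\rho)$. For $w\in N$, let $\nu(w)$ be the number of vertices of $N\setminus\{w\}$ not adjacent to $w$. The $\lambda$ common neighbours of $w$ and $x$ consist of $y$, of $\lambda-1-\nu(w)$ vertices in $N$, and hence of $\nu(w)$ vertices in $M$. A vertex of $M$ has $\mu$ common neighbours with $y$, one of which is $x$, so it has at most $\mu-1$ neighbours in $N$. Since $2\rho(\mu-1)=2\rho^{3}+2\rho^{2}-2\rho\leq q-3\rho$, counting the edges between $N$ and $M$ gives
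\begin{equation}\label{upper}
\sum_{w\in N}\nu(w)\leq\rho(q-\rho)(\mu-1)\leq\frac{(q-\rho)(q-3\rho)}{2}<\frac{\Lambda^{2}}{2}.
\end{equation}

Let $w,w'\in N$ be distinct and non-adjacent. Their neighbours in $N$ lie in $N\setminus\{w,w'\}$, and at most $\mu-2$ of these are shared. So
\begin{equation*}
(\lambda-1-\nu(w))+(\lambda-1-\nu(w'))\leq(\lambda-2)+(\mu-2),
\end{equation*}
that is, $\nu(w)+\nu(w')\geq\Lambda$. Consequently $x$, $y$ and all $w\in N$ with $\nu(w)<\Lambda/2$ form a clique. Extend it to a maximal clique $C\subseteq N\cup\{x,y\}$, and put $b=|N\setminus C|$. Each $w\in N\setminus C$ has $\nu(w)\geq\Lambda/2$. It also has at least $|C|-\mu=\Lambda-b$ non-neighbours in $C$, all of which lie in $N$. Summing separately over $N\setminus C$ and $N\cap C$, we obtain
\begin{equation*}
\sum_{w\in N}\nu(w)\geq\frac{b\Lambda}{2}+b\max\{\Lambda-b,0\}.
\end{equation*}
If $b\geq\Lambda$, the right side is at least $\Lambda^{2}/2$. If $\Lambda/2\leq b\leq\Lambda$, it equals $\Lambda^{2}/2+(b-\Lambda/2)(\Lambda-b)\geq\Lambda^{2}/2$. Both cases contradict Eq. \eqref{upper}. So $b<\Lambda/2$, and $|C|=\lambda+2-b>\frac{\lambda+\mu+2}{2}$.

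Two distinct maximal cliques through $\{x,y\}$ share at most $\mu$ vertices and lie in $N\cup\{x,y\}$. Their sizes therefore add up to at most $\lambda+\mu+2$. Hence every edge lies in exactly one large clique.

Let $C$ be a large clique containing $0$. For distinct $x,y\in C$, the map $z\mapsto x+y-z$ is an automorphism of the graph that fixes the edge $\{x,y\}$, so it maps $C$ to itself. Taking $z=0$ gives $x+y\in C$ for distinct $x,y\in C$. Taking $y=0$ gives $x-z\in C$ for $x\in C^{*}$ and $z\in C$. For $z\in C^{*}$, choose $x\in C\setminus\{0,z\}$, which is possible as $|C|>2$. Then $-z=x-(x+z)\in C$. So $C$ is closed under subtraction, and it is a subspace. Its size is a power of $p$, and
\begin{equation*}
q/2<|C|\leq\lambda+2=q+\rho^{2}-\rho<2q.
\end{equation*}
Thus $|C|=q$. Each $d\in D$ lies in exactly one large clique through $0$, so these cliques form the required partial spread.
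\end{proof}

We can now prove the main result.

\begin{theorem}\label{T2}
Let $p$ be any prime, and let $n,K$ be positive integers with $p\mid K$, $K\geq5$ and $K^{3}>2p^{n}$. Then a partition of $V_{n}^{(p)}$ into $K$ sets is a bent partition if and only if it is of spread type. In particular, such a bent partition generates only regular bent functions.
\end{theorem}

\begin{proof}
By Proposition \ref{P1}, it suffices to show that a bent partition $\Gamma$ of depth $K$ is of spread type. By Theorem \ref{T1}, $n$ is even, and $K$ and $r$ are powers of $p$. Since $p^{n}=K^{2}r^{2}$, we have $K>2r^{2}$. So $K/r^{2}$ is a power of $p$ greater than $2$. We claim that
\begin{equation}\label{bound}
K\geq2r^{2}+2r+1.
\end{equation}
For $r=1$ this is the assumption $K\geq5$. For $r=2$ we have $p=2$ and $K\geq16$. For $r\geq3$ we have $K\geq3r^{2}\geq2r^{2}+2r+1$.

By Eq. \eqref{bound}, $K>r^{2}+r+2$, so Proposition \ref{P3} applies. Also $q=rK\geq2r^{3}+2r^{2}+r$, so Proposition \ref{P4} applies to every set $(A_{i}-x_{0})^{*}$, with $\rho=r$ for $i=i_{0}$ and $\rho=r-1$ otherwise. We obtain partial spreads $\mathcal{S}_{i}$ with $|\mathcal{S}_{i}|=r+\delta_{i_{0}}(i)$ for which Eq. \eqref{spread} holds. As the sets $A_{i}$ are disjoint, the union of the $\mathcal{S}_{i}$ is a partial spread with $Kr+1=q+1$ members, that is, a spread.
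\end{proof}

\begin{corollary}\label{C2}
Let $\{U,A_{i},i\in I\}$ be a normal bent partition of $V$ with $K\geq5$ and $K^{3}>2p^{n}$. Then there are $x_{0}\in U$ and a spread containing $U-x_{0}$ such that each $A_{i}-x_{0}$ consists of the nonzero elements of $r$ members of the spread.
\end{corollary}

\begin{proof}
Let $\Gamma_{j}$ be obtained by merging $U$ into $A_{j}$. By Theorem \ref{T2}, $\Gamma_{j}$ is of spread type. So one of its sets has size $r(q-1)+q$, and the others have size $r(q-1)$. Since $A_{j}\in\Gamma_{l}$ for $l\neq j$, we have $|A_{j}|\geq r(q-1)$, and the larger set of $\Gamma_{j}$ is $U\cup A_{j}$.

Let $i,j,l$ be distinct. For $a\neq0$, Eq. \eqref{spreadchar} shows that $\widehat{\delta_{A_{i}}}(a)$ is $(q-r)\zeta^{-\langle a,x_{0}\rangle}$ or $-r\zeta^{-\langle a,x_{0}\rangle}$. As $q-r>r$, the set $A_{i}$ determines $x_{0}$. Hence $\Gamma_{j}$ and $\Gamma_{l}$ have the same $x_{0}$. It follows that the sets $A_{i}-x_{0}$, $i\in I$, have the stated form for a partial spread with $q$ members. None of them contains $0$. So $x_{0}\in U$, and the subspace $U-x_{0}$ completes the spread.
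\end{proof}

\begin{remark}
For $K=p^{n/2}\geq5$, Theorem \ref{T2} and Corollary \ref{C2} answer the second question of Section I without the assumptions of \cite{WWFLL1,WWFLL2}. For $K<p^{n/2}$ they are, to our knowledge, new even when $p=2$ or the partition is in $\mathcal{WBP}$. For instance, they describe all bent partitions of $V_{8}^{(p)}$ of depth $p^{3}$ for odd $p$, and all those of $V_{10}^{(2)}$ of depth $16$. The condition $K\geq5$ is necessary. The norm maps $\mathbb{F}_{9}\rightarrow\mathbb{F}_{3}$ and $\mathbb{F}_{16}\rightarrow\mathbb{F}_{4}$ define bent partitions that contain the set $\{0\}$ (for the latter, see \cite{WWFLL2}), and these are not of spread type.
\end{remark}

\section{A construction of non-weakly regular bent partitions}
In this section, we give a secondary construction of bent partitions. The function below has the generalized Maiorana-McFarland shape. The idea of obtaining a non-weakly regular bent function by gluing pieces of opposite signs comes from \cite{CMM,CMP}. Vectorial functions of this shape were used for bent partitions and vectorial dual-bent functions in \cite{AAKM2}, and, with non-weakly regular components, for association schemes in \cite{Pelen}. The point here is that the ingredient $Q$ can be any vectorial bent function. It need not define a bent partition, so its signs are at our disposal.

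\begin{theorem}\label{T3}
Let $Q:V_{k}^{(p)}\rightarrow\mathbb{F}_{p^{m}}$ be vectorial bent, and let $R:V_{k}^{(p)}\rightarrow\mathbb{F}_{p^{m}}$ be such that $\{D_{R,i},i\in\mathbb{F}_{p^{m}}\}$ is a bent partition. Define $F:\mathbb{F}_{p^{m}}\times\mathbb{F}_{p^{m}}\times V_{k}^{(p)}\rightarrow\mathbb{F}_{p^{m}}$ by
\begin{equation*}
F(x,y,z)=\begin{cases}y^{-1}(x+Q(z)), & \text{if } y\neq0,\\ R(z), & \text{if } y=0.\end{cases}
\end{equation*}
Then $\{D_{F,i},i\in\mathbb{F}_{p^{m}}\}$ is a bent partition of depth $p^{m}$. For every balanced $B$,
\begin{equation}\label{construction}
W_{B(F)}(a,b,c)=\begin{cases}p^{m}\zeta^{B(-b/a)}W_{Q_{a}}(c), & \text{if } a\neq0,\\ p^{m}W_{B(R)}(c), & \text{if } a=0.\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
The points with $y=0$ contribute $p^{m}\delta_{0}(a)W_{B(R)}(c)$ to $W_{B(F)}(a,b,c)$. For $y\neq0$, substitute $x=sy-Q(z)$ with $s\in\mathbb{F}_{p^{m}}$, so that $F(x,y,z)=s$. These points contribute
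\begin{equation*}
\sum_{z}\zeta^{Tr_{1}^{m}(aQ(z))-\langle c,z\rangle}\sum_{s}\zeta^{B(s)}\sum_{y\neq0}\zeta^{-Tr_{1}^{m}((as+b)y)}=W_{Q_{a}}(c)\sum_{s}\zeta^{B(s)}\big(p^{m}\delta_{0}(as+b)-1\big).
\end{equation*}
Since $\sum_{s}\zeta^{B(s)}=0$, the last sum is $0$ if $a=0$, and it is $p^{m}\zeta^{B(-b/a)}$ if $a\neq0$. This proves Eq. \eqref{construction}. Both values there have absolute value $p^{m+k/2}$, so $B(F)$ is bent.
\end{proof}

\begin{theorem}\label{T4}
Let $p^{m}\geq4$, and let $n\geq4m$ be even. Then $V_{n}^{(p)}$ has a bent partition of depth $p^{m}$ that is not of spread type and, if $p$ is odd, generates only non-weakly regular bent functions.
\end{theorem}

\begin{proof}
Put $t=\frac{n}{2}-m\geq m$, and apply Theorem \ref{T3} with $V_{k}^{(p)}=\mathbb{F}_{p^{2t}}$. Since $p^{m}\mid p^{t}$, we can take for $R$ the function of a partition of spread type. By Proposition \ref{P1}, every $B(R)$ with $B$ balanced is regular.

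Write $\overline{z}=z^{p^{t}}$. Let $L:\mathbb{F}_{p^{t}}\rightarrow\mathbb{F}_{p^{m}}$ be a surjective $\mathbb{F}_{p}$-linear map, and let $Q(z)=L(z\overline{z})$. For $a\neq0$, there is $\gamma\in\mathbb{F}_{p^{t}}^{*}$, depending on $a$, with $Q_{a}(z)=Tr_{1}^{t}(\gamma z\overline{z})$. Putting $w=z-\overline{c}/\gamma$, we have
\begin{equation*}
Q_{a}(z)-Tr_{1}^{2t}(cz)=Tr_{1}^{t}(\gamma w\overline{w})-Tr_{1}^{t}(c\overline{c}/\gamma).
\end{equation*}
The map $w\mapsto w\overline{w}$ takes each value in $\mathbb{F}_{p^{t}}^{*}$ exactly $p^{t}+1$ times. Hence
\begin{equation*}
W_{Q_{a}}(c)=\big(1-(p^{t}+1)\big)\zeta^{-Tr_{1}^{t}(c\overline{c}/\gamma)}=-p^{t}\zeta^{-Tr_{1}^{t}(c\overline{c}/\gamma)}.
\end{equation*}
So $Q$ is vectorial bent, and Theorem \ref{T3} gives a bent partition of a space of dimension $2m+2t=n$. If $p$ is odd, Eq. \eqref{construction} shows that $\varepsilon_{B(F)}(a,b,c)$ is $1$ for $a=0$ and $-1$ for $a\neq0$. Thus every generated function is non-weakly regular.

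For any $p$ and any $a\neq0$, we have $W_{B(F)}(a,0,0)=-p^{n/2}\zeta^{B(0)}$ for all balanced $B$. By Theorem \ref{T1}, $\omega(a,0,0)=-1$ for all $a\in\mathbb{F}_{p^{m}}^{*}$. There are $a,a'$ with $a$, $a'$ and $a+a'$ all nonzero, so $\omega$ is not a character. By Proposition \ref{P1}, the partition is not of spread type.
\end{proof}

\begin{example}
In Theorem \ref{T3}, let $p=5$, $m=1$, $Q(z_{1},z_{2})=z_{1}^{2}-2z_{2}^{2}$ and $R(z_{1},z_{2})=z_{1}z_{2}^{3}$. Then
\begin{equation*}
F(x,y,z_{1},z_{2})=y^{3}(x+z_{1}^{2}-2z_{2}^{2})+(1-y^{4})z_{1}z_{2}^{3}
\end{equation*}
defines a bent partition of $\mathbb{F}_{5}^{4}$ of depth $5$. For each of the $120$ permutations $B$ of $\mathbb{F}_{5}$, Eq. \eqref{construction} gives $W_{B(F)}(0,0,0,0)=25\zeta^{B(0)}$ and $W_{B(F)}(1,0,0,0)=-25\zeta^{B(0)}$. So $B(F)$ is a non-weakly regular bent function.
\end{example}

\begin{remark}
Corollary \ref{C1} and Theorem \ref{T4} together answer the third question of Section I. For $p\geq5$ and depth $p$, Theorems \ref{T1}, \ref{T2} and \ref{T4} also give the exact dimensions: $V_{n}^{(p)}$ has a bent partition of depth $p$ outside $\mathcal{WBP}$ if and only if $n$ is even and $n\geq4$.
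\end{remark}

\section{Conclusion}
We described the character sums of all bent partitions of depth at least $4$. From this description we proved that every bent partition of $V_{n}^{(p)}$ with $K\geq5$ and $K^{3}>2p^{n}$ is of spread type. For odd $p$ and even $n\geq4m$, we constructed bent partitions of depth $p^{m}$ that generate only non-weakly regular bent functions.

Two problems remain for $K=p^{m}\geq5$ and even $n$:
\begin{itemize}
  \item Is every bent partition of spread type when $3m\leq n<4m$ for odd $p$, and when $3m-1\leq n<4m$ for $p=2$? These are exactly the cases left open by Theorems \ref{T2} and \ref{T4}.
  \item For odd $p$, is there a bent partition outside $\mathcal{WBP}$ with $3m\leq n<4m$?
\end{itemize}

\end{document}
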